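\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\de}{\partial}
\newcommand{\ddbar}{i\partial\bar\partial}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ocan}{\omega_{\mathrm{can}}}
\newcommand{\bb}{\mathbf{bb}}
\newcommand{\bfm}{\mathbf{bf}}
\newcommand{\ff}{\mathbf{ff}}

\begin{document}

\title[Smooth collapsing of K\"ahler-Ricci flows]{A short proof of smooth collapsing for immortal K\"ahler-Ricci flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

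\begin{abstract}
On a compact K\"ahler manifold with semiample canonical bundle and intermediate Kodaira dimension, the normalized K\"ahler-Ricci flow converges smoothly, with locally bounded Ricci curvature, away from the singular fibers of the Iitaka fibration. This was conjectured by Song and Tian and proved by Hein, Lee and Tosatti. We give a short new proof. It starts from the uniform convergence established by Tosatti, Weinkove and Yang, and uses only Plancherel's theorem and standard inequalities for Sobolev spaces. It needs no asymptotic expansion, blowup argument or Liouville theorem.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{Background and motivation}
The normalized K\"ahler-Ricci flow
\begin{equation}\label{krf}
\de_t\omega(t)=-\Ric(\omega(t))-\omega(t),\qquad \omega(0)=\omega_0,
\end{equation}
on a compact K\"ahler manifold $(X,\omega_0)$ exists for all $t\geq 0$ exactly when $K_X$ is nef \cite{TiZ}. The abundance conjecture would then make $K_X$ semiample, and we take this as a standing hypothesis. A suitable power of $K_X$ gives the Iitaka fibration $f:X\to B$. Here $B$ is a normal projective variety, the fibers are connected, and the general fiber is Calabi-Yau. We write $\dim B=m$ and $\dim X=m+n$, and we consider the case of intermediate Kodaira dimension, $m,n>0$.

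In this case the flow collapses the fibers. Song and Tian \cite{ST,ST2} showed that it converges as currents to a canonical metric on $B$. They conjectured that, away from the singular fibers, the convergence is smooth and the Ricci curvature stays bounded. Hein, Lee and Tosatti \cite{HLT} proved both conjectures by constructing an asymptotic expansion of $\omega(t)$, which they justify through a long sequence of blowup arguments. The purpose of this paper is to give a direct proof.

\subsection{Setup}\label{setup}
Let $S\subset X$ be the union of the fibers lying over singular points of $B$ or critical values of $f$. Then $f$ is a proper submersion on $X\setminus S$, and we put $X_z=f^{-1}(z)$. Two smooth closed real $(1,1)$-forms on $X\setminus S$ describe the limit of the flow \cite{ST2}. The first, $\ocan$, is the pullback of the twisted K\"ahler-Einstein metric of Song and Tian on $B\setminus f(S)$. The second, $\omega_F=\omega_0+\ddbar\rho_F$, restricts on each smooth fiber to the Ricci-flat K\"ahler metric in the class of $\omega_0$. On $X\setminus S$ we have
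\begin{equation}\label{pot}
\omega(t)=(1-e^{-t})\ocan+e^{-t}\omega_F+\ddbar\vp(t),
\end{equation}
where $\vp$ is the smooth function with $\vp(0)=-\rho_F$ and
\begin{equation}\label{ma}
\dot\vp+\vp=\log\frac{e^{nt}\,\omega(t)^{m+n}}{\binom{m+n}{n}\,\ocan^m\wedge\omega_F^n};
\end{equation}
see \cite[\S 3.1]{TWY} or \cite[\S 5.7]{To}. In this setting the two conjectures read as follows.

\begin{conj}[\cite{ST,ST2}]\label{c1}
As $t\to\infty$, $\omega(t)\to\ocan$ in $C^\infty_{\rm loc}(X\setminus S)$.
\end{conj}

\begin{conj}[{see \cite[Conjecture 4.7]{Ti}}]\label{c2}
For each compact set $K\subset X\setminus S$, the norm $|\Ric(\omega(t))|_{\omega(t)}$ is bounded on $K\times[0,\infty)$.
\end{conj}

Before \cite{HLT}, smooth convergence was known for fibers that are finite quotients of tori \cite{FZ,HT,TZ}, by a method going back to \cite{GTZ}, and for isotrivial fibrations \cite{FL}. For arbitrary fibers, Fong and Zhang \cite{FZ} found the rate of collapse, and Song and Tian \cite{ST3} bounded the scalar curvature. Tosatti, Weinkove and Yang \cite{TWY} proved convergence in $C^0_{\rm loc}$, and Chu and Lee \cite{CL} in $C^\alpha_{\rm loc}$. The papers \cite{FL,CL,HLT} carry over to the flow the blowup methods that Hein and Tosatti \cite{HT2,HT3} developed for collapsing Ricci-flat metrics. More recently, Kong \cite{Ko} has used the expansion of \cite{HLT} to estimate derivatives of the Ricci curvature, and Lee, Tosatti and Zhang \cite{LTZ} have identified the Gromov-Hausdorff limit of the flow. To our knowledge, \cite{HLT} contains the only previous proof of either conjecture in general.

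\subsection{Main result}
We reprove \cite[Theorem 1.3]{HLT}, together with the description of the limit of the Ricci form given there.

\begin{thm}[Hein-Lee-Tosatti]\label{main}
Let $(X,\omega_0)$ be a compact K\"ahler manifold with $K_X$ semiample and Kodaira dimension $0<m<\dim X$, and let $\omega(t)$ solve \eqref{krf}. For every compact set $K\subset X\setminus S$ and every $k\in\N$,
\begin{equation}\label{goal}
\|\omega(t)-\ocan\|_{C^k(K,\omega_0)}\to0,\qquad \sup_K|\Ric(\omega(t))+\ocan|_{\omega(t)}\to0
\end{equation}
as $t\to\infty$. Both Conjecture \ref{c1} and Conjecture \ref{c2} hold.
\end{thm}

The only estimates for the flow that we quote are the $C^0$ estimates of \cite{TWY}, stated in Lemma \ref{known}. They are also among the starting points of \cite{HLT}. Nothing from \cite{HT2,HT3,HLT} is used.

\subsection{Overview of the proof}
Near time $T$ the fibers have size $\ve=e^{-T/2}$. The approach of \cite{HT3,HLT} measures both $\ddbar\vp$ and its derivatives in the shrinking metric. Bounds in such norms are false in general at high order. The terms that violate them must therefore be found and subtracted, and this produces the expansion.

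We measure $\ddbar\vp$ in the shrinking metric, but we take all further derivatives with respect to a \emph{fixed} metric on space-time. To do so, we stretch the vertical tangent vectors by $e^{t/2}$, without moving any points. This turns $\omega(t)$ into $\omega_\infty+h(t)$, where $\omega_\infty$ is a fixed Hermitian metric and, by \cite{TWY}, $h(t)\to0$ locally uniformly. We show that $h(t)\to0$ with all its space and time derivatives (Theorem \ref{smooth}). Smooth convergence follows at once, and the Ricci bound follows from the bound for $\de_th$.

The proof is a perturbation argument. Over a small cube in the base and a short time interval, \eqref{ma} takes the form
\[
P_\ve\vp=a_\ve(D_\ve\vp)+N(h)+O(\ve^2),\qquad P_\ve=\de_t+1-\Delta_{\R^{2m}}-\ve^{-2}\Delta_Y.
\]
Here $Y$ is the central fiber, and $D_\ve\vp$ lists the relevant derivatives of $\vp$, weighted by powers of $\ve$. The coefficient $a_\ve$ is small, and $N$ vanishes to second order at $0$. In the ordinary Sobolev norms of $\R^{2m+1}\times Y$ we have, with constants independent of $\ve$,
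\[
\|D_\ve v\|_{H^k}\leq C\|P_\ve v\|_{H^k},\qquad \|N(h)\|_{H^k}\leq C\|h\|_{L^\infty}\|h\|_{H^k}.
\]
The first inequality, for compactly supported $v$, is separation of variables. The second is Moser's inequality. Since $h$ is controlled by $D_\ve\vp$ and $\|h\|_{L^\infty}\to0$, the right side of the equation can be absorbed. Localization costs no power of $\ve$, because the fibers are compact and we only cut off in the base and in time.

The tools are not new. Rescaling the tangent bundle of a fibration while keeping its smooth structure is the viewpoint of the adiabatic calculus of Mazzeo and Melrose \cite{MM}. For torus fibers, \cite{GTZ} stretches the fibers themselves on the universal cover. Comparison with a product over small balls in the base appears in \cite{Fi,HT2}. Weighted $L^2$ bounds for second derivatives, proved by Fourier transform and freezing coefficients, are known for linear anisotropic singular perturbation problems \cite{Og}. The nonlinear inequality is due to Moser \cite{Mo}, and the absorption lemma to Giaquinta and Giusti \cite{GG}. Our contribution is the observation that, with this choice of norms, these tools suffice.

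\begin{rmk}
The expansion \cite[Theorem 4.2]{HLT} contains further information, such as bounds for its remainders in shrinking H\"older norms, which is used in \cite{Ko}. We bypass the expansion and do not reprove it.
\end{rmk}

\subsection{Organization of the paper}
Section \ref{s2} contains the estimates on a product, and involves no complex geometry. Section \ref{s3} applies them to the stretched flow. Theorem \ref{main} is deduced in Section \ref{s4}.

\section{Sobolev norms and interpolation}\label{s2}

\subsection{$D_\ve$-derivatives}
Let $(Y,g_Y)$ be a closed connected Riemannian manifold, with Laplacian $\Delta_Y\leq0$. We give $M=\R\times\R^{2m}\times Y$ the product metric and its Levi-Civita connection $\nabla$, and write points as $(s,x,y)$. For $R>0$ and a tensor field $w$, put
\[
Q_R=(-R,R)^{2m+1}\times Y,\qquad \|w\|_{j,R}=\sum_{i=0}^j\|\nabla^iw\|_{L^2(Q_R)}.
\]
The same norm over all of $M$ is written $\|w\|_j$. For sections of any other vector bundle we use a fixed metric and connection on that bundle. None of these norms involves $\ve$.

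For $0<\ve\leq1$ and a function $u$, define
\begin{align*}
D_Yu&=(d_Yu,\ \nabla_Y^2u),\\
D_\ve u&=\big(u,\ \de_su,\ \de_xu,\ \de_x^2u,\ \ve^{-1}\de_xd_Yu,\ \ve^{-2}D_Yu\big),\\
P_\ve u&=\de_su+u-\Delta_xu-\ve^{-2}\Delta_Yu.
\end{align*}
Here $\de_xu$ and $\de_x^2u$ are the gradient and Hessian in $x$, and Hessians are regarded as symmetric tensors. Thus $D_\ve u$ is a section of a fixed bundle. It is convenient to set $\|D_\ve u\|_{-1,R}:=\|u\|_{0,R}$. Since $D_\ve u$ contains $u$ and all its first derivatives with weights at least $1$, and since $P_\ve u$ is a sum of components of $D_\ve u$ and their traces, we have for $j\geq0$
\begin{equation}\label{triv}
\|u\|_{j,R}\leq C\|D_\ve u\|_{j-1,R},\qquad \|P_\ve u\|_{j,R}\leq C\|D_\ve u\|_{j,R},
\end{equation}
with $C$ independent of $\ve$ and $R$. We will also use the Leibniz rule in the form
\begin{equation}\label{leib}
\|aw\|_{j,R}\leq\|a\|_{L^\infty(Q_R)}\|w\|_{j,R}+C\|a\|_{C^j(Q_R)}\|w\|_{j-1,R},
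\end{equation}
where $a$ is a function or a linear functional on the bundle containing $w$, and the last term is absent if $j=0$.

\subsection{Interpolation}
We recall two standard inequalities. On a bounded interval $I$, for $0<\theta\leq1$,
\begin{equation}\label{oned}
\|w'\|_{L^2(I)}\leq\theta\|w''\|_{L^2(I)}+C\theta^{-1}\|w\|_{L^2(I)}.
\end{equation}
On a box $\Omega$ in Euclidean space, for $1\leq l\leq i$, the Gagliardo-Nirenberg inequality gives
\begin{equation}\label{gn}
\|\de^lw\|_{L^{2i/l}(\Omega)}\leq C\|w\|_{L^\infty(\Omega)}^{1-l/i}\|w\|_{H^i(\Omega)}^{l/i}.
\end{equation}
See \cite{Ni} or \cite[Chapter 13, \S3]{Ta}; the case of a box follows from that of the whole space by extension. By scaling, both constants are uniform as long as the side lengths stay between two fixed positive numbers. The next lemma is Moser's inequality \cite{Mo}, in the form that we need.

\begin{lma}\label{moser}
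Let $E$ be a vector bundle over $\overline{Q_r}$. Let $N$ be a smooth function on $\{v\in E:|v|\leq\frac12\}$ which vanishes, together with its first derivatives, along the zero section. For each $j\in\N$ there is a constant $C$ such that
\[
\|N(h)\|_{j,R}\leq C\|h\|_{L^\infty(Q_R)}\|h\|_{j,R}
\]
for all $R\in[r/2,r]$ and all smooth sections $h$ of $E$ with $|h|\leq\frac12$.
\end{lma}

\begin{proof}
Cover $Y$ by finitely many coordinate cubes. It suffices to work on the product $\Omega$ of $(-R,R)^{2m+1}$ with one of them, where $E$ is trivial and $N=N(p,v)$. A derivative of $N(p,h(p))$ of order at most $j$ is a sum of terms
\[
(\de_p^\gamma\de_v^qN)(p,h)\,\de^{l_1}h\cdots\de^{l_q}h,\qquad l_1,\dots,l_q\geq1,\quad i:=l_1+\dots+l_q\leq j.
\]
Each $\de_p^\gamma N$ vanishes to second order at $v=0$. So the term is at most $C|h|^2$ if $q=0$, and at most $C|h||\de^{l_1}h|$ if $q=1$. If $q\geq2$, then by H\"older's inequality and \eqref{gn} its $L^2$ norm is at most
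\[
C\prod_{\nu=1}^q\|\de^{l_\nu}h\|_{L^{2i/l_\nu}(\Omega)}\leq C\|h\|_{L^\infty(\Omega)}^{q-1}\|h\|_{H^i(\Omega)}.
\]
In all three cases we obtain the stated bound.
\end{proof}

We also need the absorption lemma of Giaquinta and Giusti \cite{GG}.

\begin{lma}\label{iter}
Let $\Phi\geq0$ be a bounded function on $[\rho_0,R_0]$, and let $A\geq0$ and $p>0$. If $\Phi(\rho)\leq\frac12\Phi(R)+A(R-\rho)^{-p}$ whenever $\rho_0\leq\rho<R\leq R_0$, then $\Phi(\rho_0)\leq C_pA(R_0-\rho_0)^{-p}$.
\end{lma}

\begin{proof}
Put $\kappa=(2/3)^{1/p}$ and $\rho_i=R_0-\kappa^i(R_0-\rho_0)$. Applying the hypothesis to consecutive $\rho_i$ gives
\[
\Phi(\rho_0)\leq2^{-l}\Phi(\rho_l)+A(1-\kappa)^{-p}(R_0-\rho_0)^{-p}\sum_{i<l}(3/4)^i.
\]
Now let $l\to\infty$.
\end{proof}

\subsection{Parabolic $L^2$ estimates}
We begin with compactly supported functions.

\begin{lma}\label{model}
For each $j\in\N$ there is $\Lambda_j=\Lambda_j(m,Y,g_Y)$ such that
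\[
\|D_\ve v\|_j\leq\Lambda_j\|P_\ve v\|_j\qquad\text{for all }v\in C_c^\infty(M),\ 0<\ve\leq1.
\]
\end{lma}

\begin{proof}
Let $\phi_0,\phi_1,\dots$ be an orthonormal basis of $L^2(Y)$ with $\Delta_Y\phi_l=-\mu_l^2\phi_l$ and $0=\mu_0<\mu_1\leq\mu_2\leq\cdots$. For $w=\sum w_l\phi_l$ and $b\in\N$, elliptic regularity on $Y$ says that $\|w\|_{H^b(Y)}^2$ is comparable to $\sum(1+\mu_l^2)^b|w_l|^2$. Neither $d_Yw$ nor $D_Yw$ depends on $w_0$, and $\mu_l\geq\mu_1>0$ for $l\geq1$. Hence
\begin{equation}\label{fiber}
\begin{split}
\|d_Yw\|_{H^b(Y)}^2&\leq C\sum_l\mu_l^2(1+\mu_l^2)^b|w_l|^2,\\
\|D_Yw\|_{H^b(Y)}^2&\leq C\sum_l\mu_l^4(1+\mu_l^2)^b|w_l|^2.
\end{split}
\end{equation}
Write $v=\sum v_l(s,x)\phi_l$, and let $\hat v_l(\tau,\xi)$ be the Fourier transform of $v_l$. Put $W_l=1+\tau^2+|\xi|^2+\mu_l^2$. Applying \eqref{fiber} on each fiber to the $(s,x)$-derivatives of $v$, and then Plancherel's theorem, we get
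\[
\|D_\ve v\|_j^2\leq C\sum_l\int\big(1+\tau^2+|\xi|^2+|\xi|^4+\ve^{-2}\mu_l^2|\xi|^2+\ve^{-4}\mu_l^4\big)W_l^j\,|\hat v_l|^2\,d\tau\,d\xi.
\]
The factor in parentheses is at most
\[
\tau^2+(1+|\xi|^2+\ve^{-2}\mu_l^2)^2=\big|i\tau+1+|\xi|^2+\ve^{-2}\mu_l^2\big|^2,
\]
which is the squared modulus of the symbol of $P_\ve$. So the right side is at most $C\|P_\ve v\|_j^2$.
\end{proof}

The following interior estimate leaves room for a small error of top order. It is important that the allowed size $\delta_k$ of this error depends neither on $\ve$ nor on $r$.

\begin{prop}\label{interior}
For each $k\in\N$ there is $\delta_k=\delta_k(m,Y,g_Y)>0$ with the following property. Let $\ve,r\in(0,1]$ and $L,b\geq0$. Suppose that $u\in C^\infty(\overline{Q_r})$ satisfies
\begin{equation}\label{hyp}
\|P_\ve u\|_{j,R}\leq\delta_k\|D_\ve u\|_{j,R}+L\|D_\ve u\|_{j-1,R}+b
\end{equation}
for all $0\leq j\leq k$ and $R\in[r/2,r]$. Then
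\[
\|D_\ve u\|_{k,r/2}\leq C\big(\|u\|_{L^2(Q_r)}+b\big),
\]
where $C$ depends only on $k,m,Y,g_Y,r$ and $L$.
\end{prop}

\begin{proof}
Put $\Lambda=\max_{j\leq k}\Lambda_j$, $\delta_k=1/(4\Lambda)$ and $\Phi_j(R)=\|D_\ve u\|_{j,R}$. Fix $0\leq j\leq k$ and $r/2\leq\rho<R\leq r$, and let $d=R-\rho$. Choose $\chi=\chi(s,x)$, with values in $[0,1]$, equal to $1$ on $Q_\rho$, compactly supported in $Q_R$, and with $|\nabla^i\chi|\leq C_id^{-i}$. Since $\chi$ is constant along $Y$,
\[
P_\ve(\chi u)=\chi P_\ve u+(\de_s\chi-\Delta_x\chi)u-2\,\de_x\chi\cdot\de_xu.
\]
By \eqref{leib}, \eqref{hyp} and \eqref{triv}, the first term satisfies
\[
\|\chi P_\ve u\|_j\leq\delta_k\Phi_j(R)+Cd^{-j}\Phi_{j-1}(R)+b.
\]
The other two terms have norm at most $Cd^{-j-2}(\|u\|_{j,R}+\|\de_xu\|_{j,R})$. Apply \eqref{oned} to $\nabla^iu$, $i\leq j$, along the lines parallel to the $x$-axes. Together with \eqref{triv}, this gives
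\[
\|u\|_{j,R}+\|\de_xu\|_{j,R}\leq C\theta\,\Phi_j(R)+C\theta^{-1}\Phi_{j-1}(R),\qquad0<\theta\leq1.
\]
Take $\theta=cd^{j+2}$ with a sufficiently small constant $c$. Lemma \ref{model} for $v=\chi u$ then yields
\begin{equation}\label{step}
\Phi_j(\rho)\leq\Lambda\|P_\ve(\chi u)\|_j\leq\tfrac12\Phi_j(R)+Cd^{-2j-4}\big(\Phi_{j-1}(R)+b\big).
\end{equation}

Let $r=r_{-1}>r_0>\dots>r_k=r/2$ be equally spaced. On $[r_j,r_{j-1}]$ the function $\Phi_j$ is bounded, because $u$ is smooth, and $\Phi_{j-1}\leq\Phi_{j-1}(r_{j-1})$. So \eqref{step} and Lemma \ref{iter} give
\[
\Phi_j(r_j)\leq C\big(\Phi_{j-1}(r_{j-1})+b\big),\qquad0\leq j\leq k.
\]
Since $\Phi_{-1}(r)=\|u\|_{L^2(Q_r)}$, these $k+1$ inequalities prove the proposition.
\end{proof}

\section{The stretched flow}\label{s3}

\subsection{Known estimates}
We return to the setting of Section \ref{setup}, and quote the following from Tosatti, Weinkove and Yang. Items (i) and (ii) are \cite[Theorem 1.2]{TWY}, and item (iii) is contained in \cite[Lemma 3.1]{TWY}.

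\begin{lma}\label{known}
Let $K'\subset B\setminus f(S)$ be compact and let $K=f^{-1}(K')$. As $t\to\infty$,
\begin{enumerate}
\item[(i)] $\|\omega(t)-\ocan\|_{C^0(K,\omega_0)}\to0$;
\item[(ii)] $\sup_{z\in K'}\big\|e^t\omega(t)|_{X_z}-\omega_F|_{X_z}\big\|_{C^0(X_z,\omega_0)}\to0$;
\item[(iii)] $\sup_K(|\vp(t)|+|\dot\vp(t)|)\to0$.
\end{enumerate}
\end{lma}

\subsection{Statement of the convergence theorem}
On $X\setminus S$, let $\mathcal V=\ker df$, and let $\mathcal H$ be its orthogonal complement with respect to $\omega_F$. Since $\omega_F$ is of type $(1,1)$ and positive on $\mathcal V$, we obtain a smooth splitting $TX=\mathcal H\oplus\mathcal V$ into complex subbundles. It decomposes every real $(1,1)$-form into base, mixed and fiber parts, $\alpha=\alpha_\bb+\alpha_\bfm+\alpha_\ff$. We have $\ocan=(\ocan)_\bb$ and $(\omega_F)_\bfm=0$. Define
\[
\sigma_t\alpha=\alpha_\bb+e^{t/2}\alpha_\bfm+e^t\alpha_\ff.
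\]
This is the pullback of $\alpha$ by the complex linear automorphism of $TX$ which is the identity on $\mathcal H$ and multiplication by $e^{t/2}$ on $\mathcal V$. In particular $\sigma_t\omega(t)$ is positive, and
\begin{equation}\label{natural}
(\sigma_t\omega(t))^{m+n}=e^{nt}\omega(t)^{m+n},\qquad|\alpha|_{\omega(t)}=|\sigma_t\alpha|_{\sigma_t\omega(t)}.
\end{equation}
Set
\[
\omega_\infty=\ocan+(\omega_F)_\ff,\qquad h(t)=\sigma_t\omega(t)-\omega_\infty.
\]
The form $\omega_\infty$ is a time-independent Hermitian metric on $X\setminus S$, for which $\mathcal H$ and $\mathcal V$ are orthogonal.

\begin{thm}\label{smooth}
For every compact set $K\subset X\setminus S$ and all $l,q\in\N$,
\[
\|\de_t^qh(t)\|_{C^l(K,\omega_0)}\to0\qquad\text{as }t\to\infty.
\]
\end{thm}

The proof occupies the rest of this section.

\subsection{Uniform convergence}
Put $\beta=(\omega_F)_\bb-\ocan$. By \eqref{pot},
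\begin{equation}\label{h}
h=\sigma_t(\ddbar\vp)+e^{-t}\beta.
\end{equation}
We have $\omega_\infty^{m+n}=\binom{m+n}{n}\ocan^m\wedge\omega_F^n$. So by \eqref{natural}, equation \eqref{ma} becomes
\begin{equation}\label{ma2}
\dot\vp+\vp=\log\frac{(\omega_\infty+h)^{m+n}}{\omega_\infty^{m+n}}=\tr_{\omega_\infty}h+N(h).
\end{equation}
The last equality defines the function $N$ on real $(1,1)$-forms $h>-\omega_\infty$. It is smooth and independent of $t$, and it vanishes to second order along the zero section. From now on we measure $(1,1)$-forms using $\omega_\infty$, so that $N$ is defined on $\{|h|\leq\frac12\}$.

The case $l=q=0$ of Theorem \ref{smooth} is already in the proof of \cite[Theorem 1.2]{TWY}. For completeness we derive it from Lemma \ref{known}.

\begin{lma}\label{czero}
As $t\to\infty$, $h(t)\to0$ uniformly on compact subsets of $X\setminus S$.
\end{lma}

\begin{proof}
Items (i) and (ii) of Lemma \ref{known} give $h_\bb\to0$ and $h_\ff\to0$, and hence $\tr_{\omega_\infty}h\to0$. Let $\lambda_1,\dots,\lambda_{m+n}>0$ be the eigenvalues of $\omega_\infty+h$ with respect to $\omega_\infty$. By \eqref{ma2} and item (iii),
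\[
\sum_i(\lambda_i-1-\log\lambda_i)=\tr_{\omega_\infty}h-(\dot\vp+\vp)\to0.
\]
The function $\lambda-1-\log\lambda$ is convex on $(0,\infty)$ and positive except at $\lambda=1$. So every $\lambda_i$ tends to $1$. All these limits are locally uniform.
\end{proof}

\subsection{Comparison with a product}
Fix a point of $B\setminus f(S)$, and let $Y$ be the fiber over it. Choose holomorphic coordinates $z_1,\dots,z_m$ centered at this point, with real and imaginary parts $x_1,\dots,x_{2m}$, such that $\tr_{\ocan}\ddbar=\Delta_x$ at the origin. Let $g_Y$ be the constant multiple of the Ricci-flat metric on $Y$ for which $\Delta_Y=\tr_{\omega_F|_Y}\ddbar$. By Ehresmann's theorem, for some $\bar r\in(0,1]$ we can identify $f^{-1}([-\bar r,\bar r]^{2m})$ smoothly with $[-\bar r,\bar r]^{2m}\times Y$, so that $f$ is the projection and the identification is the identity over $x=0$. The complex structure need not be a product.

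Given $T\geq1$, we write
\[
t=T+s,\qquad\ve=e^{-T/2},
\]
and use the notation of Section \ref{s2} on $\overline{Q_{\bar r}}$. The next lemma says that all negative powers of $\ve$ in the stretched complex Hessian are accounted for by $D_\ve$.

\begin{lma}\label{structure}
There are smooth linear bundle maps $A_\ve$ and $a_\ve$ over $\overline{Q_{\bar r}}$, depending polynomially on $\ve$, such that every smooth function $v$ satisfies
\begin{align}
\sigma_{T+s}(\ddbar v)&=A_\ve(D_\ve v),\label{hess}\\
\tr_{\omega_\infty}\sigma_{T+s}(\ddbar v)&=\Delta_xv+\ve^{-2}\Delta_Yv+a_\ve(D_\ve v).\label{lap}
\end{align}
In particular, $A_\ve$ and $a_\ve$ are bounded in every $C^j$ norm, uniformly in $\ve\in(0,1]$. Moreover, there is a constant $C_0$ such that
\begin{equation}\label{small}
|a_\ve|\leq C_0(r+\ve)\quad\text{on }Q_r,\qquad\text{for all }r\in(0,\bar r],\ \ve\in(0,1].
\end{equation}
\end{lma}

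\begin{proof}
For any vector fields $\xi,\eta$ of type $(1,0)$,
\[
\de\bar\de v(\xi,\bar\eta)=\xi\bar\eta v-[\xi,\bar\eta]^{0,1}v.
\]
Let $W,W'$ be local sections of $\mathcal V^{1,0}$, and let $Z_a$ be the lift of $\de/\de z_a$ to $\mathcal H^{1,0}$. In the product coordinates, $Z_a$ is $\de/\de z_a$ plus a complex vector field tangent to $Y$. All these fields and their conjugates project to constant vector fields on the base. Their brackets are therefore vertical. So are the $(0,1)$-parts of the brackets, because $\mathcal V$ is a complex subbundle. It follows that
\begin{align*}
\de\bar\de v(W,\overline{W'})&={*}\,D_Yv,\\
\de\bar\de v(Z_a,\overline W)&={*}\,\de_xd_Yv+{*}\,D_Yv,\\
\de\bar\de v(Z_a,\overline{Z_b})&=\de_{z_a}\de_{\bar z_b}v+{*}\,\de_xd_Yv+{*}\,D_Yv,
\end{align*}
where each $*$ stands for a linear expression whose coefficients are smooth functions of $(x,y)$ alone. The operator $\sigma_{T+s}$ multiplies these three lines by $e^s\ve^{-2}$, $e^{s/2}\ve^{-1}$ and $1$ respectively. The results are
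\begin{gather*}
e^s\,{*}\,(\ve^{-2}D_Yv),\\
e^{s/2}\,{*}\,(\ve^{-1}\de_xd_Yv)+\ve\,e^{s/2}\,{*}\,(\ve^{-2}D_Yv),\\
\de_{z_a}\de_{\bar z_b}v+\ve\,{*}\,(\ve^{-1}\de_xd_Yv)+\ve^2\,{*}\,(\ve^{-2}D_Yv).
\end{gather*}
This proves \eqref{hess} locally. Since $D_\ve v$ can be prescribed freely at a point, $A_\ve$ is unique, and so it is globally defined.

The mixed part does not contribute to the trace. The fiber part of $\ddbar v$ is $\ddbar$ of the restriction of $v$ to the fiber. Let $g^{a\bar b}(x)$ be the inverse matrix of $\ocan$, and let $\Delta^{(x)}$ be the operator $\tr_{\omega_F}\ddbar$ of the fiber over $x$. Then the left side of \eqref{lap} equals
\[
g^{a\bar b}(x)\,\de_{z_a}\de_{\bar z_b}v+e^s\ve^{-2}\Delta^{(x)}v+\ve\,{*}\,(\ve^{-1}\de_xd_Yv)+\ve^2\,{*}\,(\ve^{-2}D_Yv).
\]
Here $\Delta^{(x)}v$ is of the form ${*}\,D_Yv$, and $\Delta^{(0)}=\Delta_Y$. Also $g^{a\bar b}(0)\de_{z_a}\de_{\bar z_b}=\Delta_x$. Hence \eqref{lap} holds with a coefficient $a_\ve$ that is smooth in $(s,x,y,\ve)$ and vanishes where $s=0$, $x=0$ and $\ve=0$. This gives \eqref{small}.
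\end{proof}

\subsection{Proof of Theorem \ref{smooth}}
Let $u(s,x,y)=\vp(T+s,x,y)$, and regard $h$ as a function of $(s,x,y)$ in the same way. By \eqref{h}, \eqref{ma2} and Lemma \ref{structure},
\begin{align}
h&=A_\ve(D_\ve u)+\ve^2e^{-s}\beta,\label{e1}\\
P_\ve u&=a_\ve(D_\ve u)+N(h)+\ve^2e^{-s}\tr_{\omega_\infty}\beta.\label{e2}
\end{align}
Fix $k\in\N$, and let $\delta_k$ be given by Proposition \ref{interior}. First choose $r\in(0,\bar r]$ with $C_0r\leq\delta_k/2$. From now on constants may depend on $k$ and $r$, but not on $T$.

By Lemma \ref{czero}, $\|h\|_{L^\infty(Q_r)}\to0$ as $T\to\infty$, so we may assume that this norm is at most $\frac12$. Let $0\leq j\leq k$ and $R\in[r/2,r]$. From \eqref{e1} we have
\begin{equation}\label{hD}
\|h\|_{j,R}\leq C\big(\|D_\ve u\|_{j,R}+\ve^2\big).
\end{equation}
Lemma \ref{moser} therefore gives
\[
\|N(h)\|_{j,R}\leq C_1\|h\|_{L^\infty(Q_r)}\|D_\ve u\|_{j,R}+C\ve^2.
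\]
On the other hand, \eqref{leib} and \eqref{small} give
\[
\|a_\ve(D_\ve u)\|_{j,R}\leq C_0(r+\ve)\|D_\ve u\|_{j,R}+L\|D_\ve u\|_{j-1,R},
\]
with $L$ independent of $T$. For all sufficiently large $T$ we have
\[
C_0\ve+C_1\|h\|_{L^\infty(Q_r)}\leq\delta_k/2.
\]
For such $T$, equation \eqref{e2} shows that $u$ satisfies \eqref{hyp} with $b=C\ve^2$. By Proposition \ref{interior} and \eqref{hD},
\begin{equation}\label{final}
\|D_\ve u\|_{k,r/2}+\|h\|_{k,r/2}\leq C\Big(\sup_{Q_r}|u|+e^{-T}\Big).
\end{equation}
The right side tends to zero as $T\to\infty$, by Lemma \ref{known}(iii).

Now take $k=l+q+m+n+1$. The domain $Q_{r/2}$ has real dimension $2m+2n+1$, and neither it nor its metric depends on $T$. So the Sobolev embedding theorem gives $h\to0$ in $C^{l+q}(Q_{r/2})$. Restricting to $s=0$, we find that $\de_t^qh(T)\to0$ in $C^l$ on $f^{-1}((-r/2,r/2)^{2m})$. The center of this cube was an arbitrary point of $B\setminus f(S)$, so finitely many such cubes cover $f(K)$. This proves Theorem \ref{smooth}.\qed

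\section{Proof of the main theorem}\label{s4}
Fix a compact set $K\subset X\setminus S$.

\subsection{Higher order estimates}
Undoing the stretching gives
\begin{equation}\label{unstretch}
\omega(t)=\ocan+h_\bb+e^{-t/2}h_\bfm+e^{-t}\big((\omega_F)_\ff+h_\ff\big).
\end{equation}
The projections onto the three parts are smooth and independent of $t$. By Theorem \ref{smooth}, every term on the right other than $\ocan$ tends to zero in $C^k(K,\omega_0)$, for each $k$. This is the first assertion of \eqref{goal}, and it proves Conjecture \ref{c1}.

\subsection{Ricci curvature bounds}
By \eqref{krf}, $\Ric(\omega(t))=-(\de_t+1)\omega(t)$. Substituting \eqref{unstretch} and applying $\sigma_t$, we obtain the identity
\[
\sigma_t\big(\Ric(\omega(t))+\ocan\big)=-\de_th-h_\bb-\tfrac12h_\bfm.
\]
By Theorem \ref{smooth}, the right side tends to zero and $\sigma_t\omega(t)\to\omega_\infty$, uniformly on $K$. Hence \eqref{natural} gives
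\[
\sup_K|\Ric(\omega(t))+\ocan|_{\omega(t)}\to0,
\]
which is the second assertion of \eqref{goal}. Since $\sigma_t\ocan=\ocan$, we also have $|\ocan|_{\omega(t)}=|\ocan|_{\sigma_t\omega(t)}\leq C$ on $K$. So $|\Ric(\omega(t))|_{\omega(t)}$ is bounded on $K$ for large $t$. On bounded time intervals it is bounded because the flow is smooth. This proves Conjecture \ref{c2}, and completes the proof of Theorem \ref{main}.\qed

\begin{rmk}
The term $\ve^{-2}d_Yu$ is one of the components of $D_\ve u$. So \eqref{final} also shows that the oscillations of $\vp(t)$ and $\dot\vp(t)$ along the fibers are $o(e^{-t})$, locally uniformly on $B\setminus f(S)$. This recovers \cite[Proposition 5.1]{HLT}.
\end{rmk}

\begin{thebibliography}{99}

\bibitem{CL} J. Chu, M.-C. Lee, \emph{On the H\"older estimate of K\"ahler-Ricci flow}, Int. Math. Res. Not. (2023); arXiv:2105.01602.

\bibitem{Fi} J. Fine, \emph{Constant scalar curvature K\"ahler metrics on fibred complex surfaces}, J. Differential Geom. \textbf{68} (2004), 397--432.

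\bibitem{FL} F. T.-H. Fong, M.-C. Lee, \emph{Higher-order estimates of long-time solutions to the K\"ahler-Ricci flow}, J. Funct. Anal. \textbf{281} (2021); arXiv:2001.11555.

\bibitem{FZ} F. T.-H. Fong, Z. Zhang, \emph{The collapsing rate of the K\"ahler-Ricci flow with regular infinite time singularity}, J. Reine Angew. Math. \textbf{703} (2015), 95--113.

\bibitem{GG} M. Giaquinta, E. Giusti, \emph{On the regularity of the minima of variational integrals}, Acta Math. \textbf{148} (1982), 31--46.

\bibitem{GTZ} M. Gross, V. Tosatti, Y. Zhang, \emph{Collapsing of abelian fibered Calabi-Yau manifolds}, Duke Math. J. \textbf{162} (2013), 517--551.

\bibitem{HLT} H.-J. Hein, M.-C. Lee, V. Tosatti, \emph{Collapsing immortal K\"ahler-Ricci flows}, Forum Math. Pi \textbf{13} (2025); arXiv:2405.04208.

\bibitem{HT} H.-J. Hein, V. Tosatti, \emph{Remarks on the collapsing of torus fibered Calabi-Yau manifolds}, Bull. Lond. Math. Soc. \textbf{47} (2015), 1021--1027.

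\bibitem{HT2} H.-J. Hein, V. Tosatti, \emph{Higher-order estimates for collapsing Calabi-Yau metrics}, Camb. J. Math. \textbf{8} (2020), 683--773.

\bibitem{HT3} H.-J. Hein, V. Tosatti, \emph{Smooth asymptotics for collapsing Calabi-Yau metrics}, Comm. Pure Appl. Math. \textbf{78} (2025); arXiv:2102.03978.

\bibitem{Ko} W. Kong, \emph{Higher-order Ricci estimates along immortal K\"ahler-Ricci flows}, arXiv:2603.24380.

\bibitem{LTZ} M.-C. Lee, V. Tosatti, J. Zhang, \emph{Gromov-Hausdorff limits of immortal K\"ahler-Ricci flows}, arXiv:2602.19913.

\bibitem{MM} R. Mazzeo, R. Melrose, \emph{The adiabatic limit, Hodge cohomology and Leray's spectral sequence for a fibration}, J. Differential Geom. \textbf{31} (1990), 185--213.

\bibitem{Mo} J. Moser, \emph{A rapidly convergent iteration method and non-linear partial differential equations. I}, Ann. Scuola Norm. Sup. Pisa (3) \textbf{20} (1966), 265--315.

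\bibitem{Ni} L. Nirenberg, \emph{On elliptic partial differential equations}, Ann. Scuola Norm. Sup. Pisa (3) \textbf{13} (1959), 115--162.

\bibitem{Og} C. Ogabi, \emph{$W^{2,2}$ interior convergence for some class of elliptic anisotropic singular perturbations problems}, Complex Var. Elliptic Equ. \textbf{64} (2019), 574--585.

\bibitem{ST} J. Song, G. Tian, \emph{The K\"ahler-Ricci flow on surfaces of positive Kodaira dimension}, Invent. Math. \textbf{170} (2007), 609--653.

\bibitem{ST2} J. Song, G. Tian, \emph{Canonical measures and K\"ahler-Ricci flow}, J. Amer. Math. Soc. \textbf{25} (2012), 303--353.

\bibitem{ST3} J. Song, G. Tian, \emph{Bounding scalar curvature for global solutions of the K\"ahler-Ricci flow}, Amer. J. Math. \textbf{138} (2016), 683--695.

\bibitem{Ta} M. E. Taylor, \emph{Partial differential equations III: Nonlinear equations}, 2nd ed., Springer, 2011.

\bibitem{Ti} G. Tian, \emph{Some progresses on K\"ahler-Ricci flow}, Boll. Unione Mat. Ital. \textbf{12} (2019), 251--263.

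\bibitem{TiZ} G. Tian, Z. Zhang, \emph{On the K\"ahler-Ricci flow on projective manifolds of general type}, Chinese Ann. Math. Ser. B \textbf{27} (2006), 179--192.

\bibitem{To} V. Tosatti, \emph{KAWA lecture notes on the K\"ahler-Ricci flow}, Ann. Fac. Sci. Toulouse Math. (6) \textbf{27} (2018), 285--376.

\bibitem{TWY} V. Tosatti, B. Weinkove, X. Yang, \emph{The K\"ahler-Ricci flow, Ricci-flat metrics and collapsing limits}, Amer. J. Math. \textbf{140} (2018), 653--698.

\bibitem{TZ} V. Tosatti, Y. Zhang, \emph{Infinite-time singularities of the K\"ahler-Ricci flow}, Geom. Topol. \textbf{19} (2015), 2925--2948.

\end{thebibliography}

\end{document}
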